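\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Stability of Dnoidal-Peak Standing Waves]
{The Cubic Schr\"odinger Equation with a periodic $\delta$--interaction: a short proof of the stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35B35, 34B24.}
\keywords{NLS-$\delta$ equation, dnoidal-peak, orbital stability, Sturm oscillation}

\begin{abstract}
We give a short proof of the theorem of Angulo and Ponce on the dnoidal-peak standing waves of the cubic Schr\"odinger equation on a circle with a point defect. At large frequency these waves are stable if the defect is attractive. If it is repulsive they are unstable, although stable under even perturbations. The proof writes the constrained second variation as a difference of two squares and then counts the zeros of explicit functions. It uses neither perturbation theory nor the slope condition. It also yields an explicit frequency threshold, and shows that in the attractive case every dnoidal-peak is stable.
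\end{abstract}

\maketitle

\section{Introduction}

Consider the focusing cubic Schr\"odinger equation with a point defect (NLS-$\delta$)
\begin{equation}\label{nls}
i\partial_t u+\partial_x^2u+Z\delta(x)u+|u|^2u=0 .
\end{equation}
The defect is attractive when $Z>0$ and repulsive when $Z<0$. A standing wave is a solution $e^{i\omega t}\varphi(x)$, and a real profile $\varphi$ must solve
\begin{equation}\label{ellip}
-\varphi''+\omega\varphi-Z\delta(x)\varphi=\varphi^3 .
\end{equation}
The defect destroys the translation invariance, so stability is measured modulo the phase only.

\begin{defi}\label{dsta}
Let $X$ be a space preserved by the flow and put $d(u)=\inf_{\theta\in\mathbb R}\|u-e^{i\theta}\varphi\|_X$. We call $e^{i\omega t}\varphi$ stable in $X$ if to each $\epsilon>0$ corresponds an $\eta>0$ such that every solution in $X$ with $d(u(0))<\eta$ satisfies $d(u(t))<\epsilon$ for all $t\in\mathbb R$. If this fails, we call it unstable in $X$.
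\end{defi}

On the line the problem was treated by Goodman\&Holmes\&Weinstein \cite{ghw}, Fukuizumi\&Ohta\&Ozawa \cite{foo}, Fukuizumi\&Jeanjean \cite{fj} and Le Coz et al.\ \cite{lffks}. The positive profile is stable in $H^1(\mathbb R)$ for $Z>0$. For $Z<0$ it is unstable there, but stable among even functions. On the circle with $Z=0$, Angulo \cite{an1} proved that the dnoidal waves are stable, and Gustafson\&Le Coz\&Tsai \cite{glt} later characterized them variationally.

The periodic problem with $Z\neq0$ was studied by Angulo\&Ponce \cite{ap} (see \cite{an2} for profiles of cnoidal type). We recall their waves. Fix $L>0$, $Z\ne0$ and $\omega>Z^2/4$. For $0<\kappa<\omega-Z^2/4$ define positive numbers $\eta_1,\eta_2,k,\Phi$ by
\begin{equation}\label{param}
\begin{gathered}
\eta_1^2=\omega+\sqrt{\omega^2-\kappa^2},\qquad \eta_2=\frac{\kappa}{\eta_1},\qquad k^2=1-\frac{\eta_2^2}{\eta_1^2},\\
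\Phi^2=\omega-\frac{Z^2}{4}+\sqrt{\Big(\omega-\frac{Z^2}{4}\Big)^2-\kappa^2}.
\end{gathered}
\end{equation}
Then $\eta_1^2+\eta_2^2=2\omega$ and $\eta_2^2<\kappa<\Phi^2<\eta_1^2$. Let $K=K(k)$ be the complete elliptic integral of the first kind. Exactly one $a\in(-K,K)$ has the sign of $Z$ and satisfies $\eta_1\dn(a;k)=\Phi$.

\begin{defi}\label{dpeak}
A dnoidal-peak is the $2L$-periodic function given by
\begin{equation}\label{peak}
\varphi(x)=\eta_1\dn\Big(\frac{\eta_1}{\sqrt2}|x|+a;k\Big),\qquad |x|\leqq L,
\end{equation}
where $\kappa$ is any solution of $\ell(\kappa)\equiv\sqrt2\,(K-a)/\eta_1=L$.
\end{defi}

These are the profiles $\phi_{\omega,Z}$ ($Z>0$) and $\zeta_{\omega,Z}$ ($Z<0$) of \cite{ap}, written with $\kappa=\eta_1\eta_2$ as parameter and with a signed shift.

The proof in \cite{ap} verifies the hypotheses of Grillakis\&Shatah\&Strauss \cite{gss1}, \cite{gss2}. For this it needs:
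\begin{enumerate}
\item[$\bullet$] a family of profiles, smooth in $\omega$ and analytic in $Z$;
\item[$\bullet$] the kernel and the Morse index of the linearized operator, found by Floquet theory, analytic perturbation and continuation from $Z=0$;
\item[$\bullet$] the sign of $\partial_\omega\int\varphi^2dx$, found by differentiating elliptic integrals.
\end{enumerate}
For related models the second step has since been shortened through extension theory, Sturm theory and period functions, see Angulo\&Goloshchapova \cite{ag} and Kairzhan\&Marangell\&Pelinovsky\&Xiao \cite{kmpx}.

We dispense with all three steps and work with a single profile. An even real perturbation $f$ orthogonal to $\varphi$ has the form $f=(\varphi z)'/\varphi$ with $z(0)=z(L)=0$. We shall see that the second variation of the action in the direction $f$ is
\begin{equation}\label{idea}
2\int_0^L\big[(\mathcal Mz)^2-\kappa^2z^2\big]dx,\qquad
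\mathcal M=-\frac{d^2}{dx^2}+\omega-\varphi^2-\frac{\kappa^2}{\varphi^2}.
\end{equation}
So it suffices to know that the Dirichlet eigenvalues of $\mathcal M$ exceed $\kappa$, and Sturm's theorem decides this. The outcome is the following form of \cite[Theorem 1.1]{ap}.

\begin{teo}\label{main}
Let $L>0$, $Z\neq0$ and $\omega\geqq\omega_*\equiv\max\{4Z^2,\,36\pi^2/L^2\}$. Then a dnoidal-peak exists, and for each dnoidal-peak $\varphi$ the wave $e^{i\omega t}\varphi$ is
\begin{enumerate}
\item stable in $H^1_{per}([-L,L])$ if $Z>0$;
\item unstable in $H^1_{per}([-L,L])$ if $Z<0$;
\item stable in $H^1_{per,even}([-L,L])$ if $Z<0$.
\end{enumerate}
Item $(1)$ holds for every dnoidal-peak, whether or not $\omega\geqq\omega_*$.
\end{teo}

In \cite{ap} the three items are stated for $\omega$ large, with no explicit bound.

Several of our ingredients are borrowed. The substitution $f=(\varphi z)'/\varphi$ appears, for solitary waves on the line, in the conjugate identity of Chang\&Gustafson\&Nakanishi\&Tsai \cite[\S3.4]{cgnt}, see also Martel \cite[Lemma 2]{mar}. Separating even and odd perturbations and comparing with $\varphi'$ are standard devices (cf.\ \cite{cgnt}, \cite{oh}, \cite{ag}, \cite{kmpx}). Stability is deduced by the Lyapunov method of \cite{we} and \cite{gss1}, with the penalized functional found in Stuart \cite{st}. Instability is deduced by the argument of \cite{gss1}, as developed by Maeda \cite{mae} and Ohta \cite[Theorem 1]{oh}. We run it with a phase-invariant quadratic functional, so that no phase has to be differentiated. What we add is the formula \eqref{idea} and its use in place of the slope condition, which we have not found in the literature. No result of the papers just cited is assumed.

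The plan is the following. Section 2 lists the textbook facts that we use. Section 3 treats the Cauchy problem and Section 4 the profiles. The proof of Theorem \ref{main} occupies Section 5.

\section{Notation}

We write $H^1_{per}$ for the complex-valued $2L$-periodic $H^1$ functions, $H^1_{per,even}$ for the even ones, and $H^{-1}_{per}$ for the dual of $H^1_{per}$. Integrals without limits are over $[-L,L]$. The real inner products
$$
\langle f,g\rangle=\Re\int f\bar g\,dx,\qquad \langle f,g\rangle_1=\langle f,g\rangle+\langle f',g'\rangle
$$
have norms $\|\cdot\|$ and $\|\cdot\|_1$. The first also denotes the duality pairing, and $f\perp g$ means $\langle f,g\rangle=0$. The space $H^1_{per}$ is an algebra, it embeds compactly in $C([-L,L])$, and
\begin{equation}\label{sob}
\|f\|_\infty^2\leqq C\|f\|\,\|f\|_1 .
\end{equation}
The energy and the charge are
$$
E(u)=\frac12\|u'\|^2-\frac Z2|u(0)|^2-\frac14\int|u|^4dx,\qquad Q(u)=\frac12\|u\|^2 .
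$$

Let $k'=\sqrt{1-k^2}$. The function $\dn=\dn(\cdot\,;k)$ is smooth and even, it decreases from $1$ to $k'$ on $[0,K]$, and its critical points are the multiples of $K$. Moreover (see \cite{bf}), $K\to\infty$ as $k\to1$, and
\begin{equation}\label{dn}
(\dn')^2=(1-\dn^2)(\dn^2-k'^2),\qquad \dn(K/2)=\sqrt{k'},\qquad K\leqq\frac{\pi}{2k'} .
\end{equation}

Our only tool for locating eigenvalues is the classical one (see \cite[Chapter 5]{te}).

\medskip
\noindent{\bf Sturm's theorem.} {\it Let $W\in C([0,L])$ be real, and let $T=-\frac{d^2}{dx^2}+W$ have domain $H^2(0,L)\cap H^1_0(0,L)$. Then $T$ is self-adjoint and bounded below, and its spectrum is discrete and simple. Let $\mu\in\mathbb R$, and let $y\not\equiv0$ solve $-y''+Wy=\mu y$ with $y(L)=0$. The number of eigenvalues of $T$ less than $\mu$ equals the number of zeros of $y$ in $(0,L)$, and $\mu$ is an eigenvalue if and only if $y(0)=0$.}

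\section{Global Well-Posedness in $H^1_{per}$}

The next result is standard, and we include the argument for completeness.

\begin{prop}\label{gwp}
Each $u_0\in H^1_{per}$ is the initial value of a unique solution $u\in C(\mathbb R;H^1_{per})\cap C^1(\mathbb R;H^{-1}_{per})$ of \eqref{nls}. The flow preserves $E$, $Q$ and evenness.
\end{prop}

\begin{proof}
By \eqref{sob}, for $m$ large the form $\|u'\|^2-Z|u(0)|^2+m\|u\|^2$ is equivalent to $\|u\|_1^2$. Being closed and positive, it is the form $\langle Au,u\rangle$ of a self-adjoint operator $A$ with $D(A^{1/2})=H^1_{per}$ (see \cite[VI.2]{ka}). So $e^{-itA}$ is a strongly continuous group on $H^1_{per}$ which preserves the form. Equation \eqref{nls} reads $u_t=-iAu+iN(u)$, where $N(u)=(|u|^2+m)u$ is Lipschitz on bounded subsets of $H^1_{per}$. The contraction principle gives a unique local solution, which continues as long as $\|u\|_1$ stays bounded. By uniqueness, even data give even solutions.

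We have $\frac d{dt}Q(u)=\langle u_t,u\rangle=0$. The function $e^{itA}u$ is $C^1$ in $H^1_{per}$ with derivative $ie^{itA}N(u)$, and therefore
$$
\frac{d}{dt}\,\frac12\langle Au,u\rangle=\langle Au,iN(u)\rangle=\langle u_t,N(u)\rangle
=\frac d{dt}\int\Big(\frac14|u|^4+\frac m2|u|^2\Big)dx .
$$
This is the conservation of $E$. Finally, by \eqref{sob} the last two terms of $E(u)$ are $O(\|u\|_1)$ at fixed charge, so $\|u\|_1$ stays bounded.
\end{proof}

\section{Periodic standing waves for NLS-$\delta$}

\subsection{Existence of dnoidal-peaks}

\begin{lema}\label{exist}
If $\omega\geqq\omega_*$, then $\ell(\kappa)=L$ has a solution, and all its solutions satisfy $\kappa<\omega/4$.
\end{lema}

\begin{proof}
Since $\Phi^2>\kappa=\eta_1^2k'$, \eqref{dn} gives $|a|<K/2$ and $K\leqq\pi\eta_1^2/(2\kappa)$. As $\eta_1<\sqrt{2\omega}$, we get
$$
\frac{K}{2\sqrt\omega}<\ell(\kappa)<\frac{3\pi\sqrt\omega}{2\kappa}.
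$$
Thus $\ell(\kappa)\to\infty$ as $\kappa\to0$, while $\ell(\kappa)<6\pi/\sqrt\omega\leqq L$ on the nonempty interval $\omega/4\leqq\kappa<\omega-Z^2/4$. The continuity of $\ell$ finishes the proof.
\end{proof}

\subsection{Identities for the profile}

From now on $\varphi$ is a fixed dnoidal-peak, and
$$
p=\frac{\varphi'}{\varphi},\qquad \psi=\frac{\kappa}{\varphi}.
$$
We compute on $[0,L]$, with one-sided derivatives at the ends. By \eqref{dn}, $2\varphi'^2=2\omega\varphi^2-\varphi^4-\kappa^2$. Hence $\varphi''=\omega\varphi-\varphi^3$, and
\begin{equation}\label{sys}
\varphi'=p\varphi,\qquad \psi'=-p\psi,\qquad 2p'=\psi^2-\varphi^2,\qquad 2p^2=2\omega-\varphi^2-\psi^2 .
\end{equation}
As $x$ runs over $[0,L]$, the argument of $\dn$ in \eqref{peak} runs over $[a,K]$. So $\varphi(L)=\eta_2$, $p(L)=0$, and
\begin{equation}\label{zeros}
\begin{cases}
\text{for $Z>0$, $p$ has no zero in $[0,L)$;}\\
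\text{for $Z<0$, $p$ has exactly one zero $x_0$ in $[0,L)$.}
\end{cases}
\end{equation}
In the second case $x_0>0$ and $\varphi(x_0)=\eta_1$.

By \eqref{param}, $\Phi^2+\kappa^2/\Phi^2=2\omega-Z^2/2$, so \eqref{sys} gives $p(0)^2=Z^2/4$. Since $p(0)$ and $a$ have opposite signs, $p(0)=-Z/2$. For $u,h\in H^1_{per}$ with $h$ real, put
$$
F(u,h)=\int\big(u'h'+\omega uh-|u|^2uh\big)dx-Zu(0)h(0).
$$
Integrating by parts on $[-L,0]$ and on $[0,L]$, we obtain the weak form of \eqref{ellip}:
\begin{equation}\label{weak}
F(\varphi,h)=0\qquad\text{for all real } h\in H^1_{per}.
\end{equation}

\section{Stability of the dnoidal-peaks for NLS-$\delta$}

\subsection{The basic quadratic forms}

Let $G=E+\omega Q$. By \eqref{weak}, for small $v\in H^1_{per}$,
\begin{equation}\label{taylor}
G(\varphi+v)-G(\varphi)=\tfrac12q(v)+O(\|v\|_1^3),\qquad q(v)=q_1(\Re v)+q_2(\Im v),
\end{equation}
where, for real $f$,
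$$
q_2(f)=\int\big(f'^2+(\omega-\varphi^2)f^2\big)dx-Zf(0)^2,\qquad q_1(f)=q_2(f)-2\int\varphi^2f^2dx .
$$
We write $q_1(f,h)$ for the associated bilinear form. Subtracting $F(\varphi,f^2/\varphi)=0$ from $q_2(f)$ gives
\begin{equation}\label{q2}
q_2(f)=\int(f'-pf)^2dx .
\end{equation}
So $q_2(f)>0$ unless $f$ is a multiple of $\varphi$. Since $\varphi$ is even, $q_1(f,h)=0$ when $f$ is even and $h$ is odd, and we may study the two parities separately. In the next two subsections all functions are real.

\subsection{Odd perturbations}

\begin{lema}\label{odd}
\begin{enumerate}
\item If $Z>0$, then $q_1(f)>0$ for every odd $f\in H^1_{per}\setminus\{0\}$.
\item If $Z<0$, there are $\lambda>0$ and an odd $\chi\in H^1_{per}$ with $\|\chi\|=1$ such that
\begin{equation}\label{chi}
q_1(f,\chi)=-\lambda\langle f,\chi\rangle\qquad\text{for all } f\in H^1_{per},
\end{equation}
and $q_1(f)>0$ for every odd $f\in H^1_{per}\setminus\{0\}$ with $f\perp\chi$.
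\end{enumerate}
\end{lema}

\begin{proof}
Restriction to $[0,L]$ identifies the odd functions in $H^1_{per}$ with $H^1_0(0,L)$. On them $q_1$ is twice the form of the Dirichlet operator $\mathcal L=-\frac{d^2}{dx^2}+\omega-3\varphi^2$. The function $y=\varphi'=p\varphi$ solves $\mathcal Ly=0$ and vanishes at $L$. Apply Sturm's theorem and \eqref{zeros}. For $Z>0$ all the eigenvalues of $\mathcal L$ are positive. For $Z<0$ one of them, $-\lambda$, is negative and the others are positive, and we let $\chi$ be the normalized odd extension of its eigenfunction. Then \eqref{chi} holds for odd $f$, and both sides vanish for even $f$.
\end{proof}

\subsection{Even perturbations}

Recall from \eqref{idea} that $\mathcal M=-\frac{d^2}{dx^2}+\omega-\varphi^2-\psi^2$.

\begin{lema}\label{squares}
Let $f\in H^1_{per,even}$ with $f\perp\varphi$, and put $z(x)=\varphi(x)^{-1}\int_0^x\varphi f\,ds$. Then $z\in H^2(0,L)\cap H^1_0(0,L)$ and
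\begin{equation}\label{key}
q_1(f)=2\int_0^L\big[(\mathcal Mz)^2-\kappa^2z^2\big]dx .
\end{equation}
\end{lema}

\begin{proof}
Clearly $z\in H^2(0,L)$ and $z(0)=0$, while $z(L)=0$ because $f\perp\varphi$. We have $f=z'+pz$, so \eqref{sys} gives
$$
g\equiv pf-f'=-z''+(p^2-p')z=\mathcal Mz+\varphi^2z .
$$
Consequently,
\begin{align*}
g^2-2\varphi^2f^2-(\mathcal Mz)^2&=2\varphi^2(zg-f^2)-\varphi^4z^2\\
&=-2\varphi^2(zz''+z'^2+2pzz')-\varphi^2(2p'+\varphi^2)z^2\\
&=-2(\varphi^2zz')'-\kappa^2z^2 .
\end{align*}
By \eqref{q2}, $q_1(f)=2\int_0^L(g^2-2\varphi^2f^2)\,dx$. Since $z$ vanishes at both ends, \eqref{key} follows.
\end{proof}

\begin{lema}\label{even}
Suppose that $Z>0$, or that $Z<0$ and $\omega\geqq\omega_*$. Then $q_1(f)>0$ for every $f\in H^1_{per,even}\setminus\{0\}$ with $f\perp\varphi$.
\end{lema}

\begin{proof}
By Lemma \ref{squares}, it is enough to show that all the Dirichlet eigenvalues of $\mathcal M$ on $(0,L)$ exceed $\kappa$. From \eqref{sys} we get $p''=-(\varphi^2+\psi^2)p$, that is,
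$$
\mathcal Mp=\omega p,\qquad p(L)=0 .
$$
If $Z>0$, Sturm's theorem and \eqref{zeros} show that all the eigenvalues exceed $\omega$. Since $\omega>\kappa$, this case is finished.

Let $Z<0$. By the same argument exactly one eigenvalue is less than $\omega$. To compare it with $\kappa$ we solve $\mathcal My=\kappa y$. Put
$$
r=\varphi-\psi,\qquad R(x)=\frac12\int_x^Lr^2ds,\qquad y=Rr-r' .
$$
Note that $\mathcal M-\kappa=-\frac{d^2}{dx^2}+\omega-3\kappa-r^2$. By \eqref{sys},
$$
r'=p(\varphi+\psi),\qquad r''=(\omega-3\kappa-r^2)r .
$$
So $(\mathcal M-\kappa)r=0$. Differentiation and the product rule then give
$$
(\mathcal M-\kappa)r'=2r^2r',\qquad (\mathcal M-\kappa)(Rr)=-2R'r'-R''r=2r^2r' .
$$
Hence $\mathcal My=\kappa y$. At $x=L$ we have $r'=0$, $r=\eta_2-\eta_1$ and $r^2=2\omega-2\kappa$, so
$$
y(L)=0,\qquad y'(L)=-\tfrac12r(L)^3-r''(L)=2\kappa\, r(L)<0 .
$$
Thus $y$ is positive just to the left of $L$. Its zeros are simple, and by Sturm's theorem at most one lies in $(0,L)$. If $y(0)>0$ there is therefore none, and all the eigenvalues exceed $\kappa$. Since $p(0)=|Z|/2$, the condition $y(0)>0$ reads
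\begin{equation}\label{crit}
\frac{\Phi^2-\kappa}{\Phi^2+\kappa}\int_0^Lr^2dx>|Z| .
\end{equation}

It remains to check \eqref{crit}. By Lemma \ref{exist}, $\kappa<\omega/4$. Hence $\Phi^2>\omega-Z^2/4>3\kappa$, and the fraction exceeds $1/2$. Next,
$$
2\sqrt2\,|r'|\leqq 2p^2+(\varphi+\psi)^2=2\omega+2\kappa<\tfrac52\,\omega,
$$
so $|r'|<\omega$. As $r(x_0)=-r(L)=\sqrt{2\omega-2\kappa}$, we conclude that
$$
\int_0^Lr^2dx\geqq-\frac1\omega\int_{x_0}^Lr^2r'dx=\frac{2}{3\omega}(2\omega-2\kappa)^{3/2}>\sqrt\omega\geqq2|Z| .
$$
This proves \eqref{crit} and the Lemma.
\end{proof}

{\bf Remark:} For $Z<0$ the size of $\omega$ enters the stability analysis only through \eqref{crit}. Items (2) and (3) of Theorem \ref{main} therefore hold for every dnoidal-peak that satisfies this inequality.

\subsection{Stability results}

In items (1) and (2) of Theorem \ref{main} let $X=H^1_{per}$, and in item (3) let $X=H^1_{per,even}$. In item (2) let $\chi$ be the function of Lemma \ref{odd}, and in items (1) and (3) put $\chi=0$. Splitting $f$ into its even and odd parts, we obtain from Lemmas \ref{odd} and \ref{even} that in all three cases
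\begin{equation}\label{pos}
q_1(f)>0\quad\text{for every real } f\in X\setminus\{0\}\text{ with } f\perp\varphi,\ f\perp\chi .
\end{equation}

Each $u\in X$ can be written as
\begin{equation}\label{dec}
u=e^{i\theta}(\varphi+v),\qquad \|v\|_1=d(u).
\end{equation}
Any minimizing $\theta$ will do. By minimality, $v$ belongs to $\Sigma=\{v\in X:\langle v,i\varphi\rangle_1=0\}$.

\begin{lema}\label{coer}
There are $c,C,\epsilon_0>0$ such that the conserved quantity
$$
V(u)=G(u)-G(\varphi)+C\big(Q(u)-Q(\varphi)\big)^2
$$
satisfies, for $u\in X$ with $d(u)\leqq\epsilon_0$ and $v$ as in \eqref{dec},
\begin{equation}\label{lyap}
c\|v\|_1^2\leqq V(u)+C\langle v,\chi\rangle^2 .
\end{equation}
\end{lema}

\begin{proof}
We claim that for some positive integer $n$
\begin{equation}\label{pen}
q(v)+n\langle v,\varphi\rangle^2+n\langle v,\chi\rangle^2\geqq\frac1n\|v\|_1^2\qquad\text{for all } v\in\Sigma .
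\end{equation}
If not, choose $v_n\in\Sigma$ with $\|v_n\|_1=1$ violating \eqref{pen}. A subsequence converges to some $w\in\Sigma$, weakly in $H^1_{per}$ and uniformly. Since $q(v_n)$ is bounded, $w\perp\varphi$ and $w\perp\chi$. The form $B(v)=q(v)-\|v\|_1^2$ contains no derivatives, so $1+B(w)=\lim q(v_n)\leqq0$. Hence $w\neq0$ and $q(w)=\|w\|_1^2+B(w)\leqq0$. By \eqref{pos} and \eqref{q2}, $w$ is then a nonzero real multiple of $i\varphi$, which is impossible in $\Sigma$.

Now $G$ and $Q$ are phase-invariant and $(Q(u)-Q(\varphi))^2=\langle v,\varphi\rangle^2+O(\|v\|_1^3)$. So \eqref{taylor} and \eqref{pen} give \eqref{lyap} with $C=n/2$, $c=1/(4n)$ and $\epsilon_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown in Lemma \ref{exist}.

\smallskip
\noindent{\it Items $(1)$ and $(3)$.} Here $\chi=0$. Given $0<\epsilon\leqq\epsilon_0$, choose $0<\eta<\epsilon$ so that $d(u_0)<\eta$ implies $V(u_0)<c\epsilon^2$. Since $V$ is conserved, \eqref{lyap} shows that the continuous function $d(u(t))$ never takes the value $\epsilon$. It therefore stays below $\epsilon$. For $Z>0$ the assumption $\omega\geqq\omega_*$ played no role in this argument.

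\smallskip
\noindent{\it Item $(2)$.} For a solution $u$ of \eqref{nls} put
$$
\alpha(t)=\int u\varphi\,dx,\qquad \beta(t)=\int u\chi\,dx,\qquad P(t)=\Im\big(\bar\alpha\beta\big).
$$
By Proposition \ref{gwp}, $P$ is $C^1$ and bounded on $\mathbb R$. The equation gives $\alpha'=i\omega\alpha-iF(u,\varphi)$ and $\beta'=i\omega\beta-iF(u,\chi)$, so
$$
P'=\Re\big[\,\overline{F(u,\varphi)}\,\beta-\bar\alpha F(u,\chi)\big].
$$
The right side does not change when $u$ is multiplied by a phase. At a time when $d(u)\leqq\epsilon_0$ we may thus evaluate it at $\varphi+v$, with $v$ as in \eqref{dec}. There, by \eqref{weak} and $\chi\perp\varphi$, the quantities $\alpha-\|\varphi\|^2$, $\beta$, $F(\varphi+v,\varphi)$ and $F(\varphi+v,\chi)$ are all $O(\|v\|_1)$. Moreover, by \eqref{chi},
$$
\Re F(\varphi+v,\chi)=q_1(\Re v,\chi)+O(\|v\|_1^2)=-\lambda\langle v,\chi\rangle+O(\|v\|_1^2).
$$
Hence, with $\nu=\lambda\|\varphi\|^2$ and a constant $C_1$ independent of the solution,
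\begin{equation}\label{dP}
\big|P'-\nu\langle v,\chi\rangle\big|\leqq C_1\|v\|_1^2 .
\end{equation}

Fix $0<\epsilon\leqq\epsilon_0$ with $C_1\epsilon\sqrt{C/c}\leqq\nu/2$, and take $u_0=\varphi+s\chi$. By \eqref{taylor} and \eqref{chi}, $V(u_0)=-\frac\lambda2s^2+O(s^3)$, so $\sigma\equiv-V(u_0)>0$ for all small $s>0$. Suppose that $d(u(t))\leqq\epsilon$ for all $t\geqq0$. Then \eqref{lyap} gives
$$
c\|v\|_1^2+\sigma\leqq C\langle v,\chi\rangle^2\qquad\text{for all } t\geqq0 .
$$
In particular $C_1\|v\|_1^2\leqq C_1\epsilon\|v\|_1\leqq\frac\nu2|\langle v,\chi\rangle|$, and \eqref{dP} yields
$$
|P'(t)|\geqq\frac\nu2|\langle v,\chi\rangle|\geqq\frac\nu2\sqrt{\sigma/C}\qquad\text{for all } t\geqq0 .
$$
Being continuous, $P'$ keeps one sign, so $P$ is unbounded. This is a contradiction. Thus solutions starting arbitrarily close to $\varphi$ leave the fixed neighborhood $\{d\leqq\epsilon\}$ of the orbit, and the wave is unstable.
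\end{proof}

\end{document}
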